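\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\LL{{\mathcal L}}
\def\PP{{\mathcal P}}
\def\NN{{\mathcal N}}
\def\CC{{\mathcal C}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\newcommand{\pa}[1]{\overleftarrow{#1}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf Laws of the iterated logarithm for recurrent}
\medskip
\centerline{\Large\bf random walk in random environment on a tree}
\bigskip\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small
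\noindent{\slshape\bfseries Summary.} Hu and Shi \cite{hs} found the exponent $\nu$ for which a class of recurrent random walks $(X_n)$ in random environment on a regular tree satisfies $\max_{i\le n}|X_i|=n^{\nu+o(1)}$ almost surely. We determine the exact upper and lower envelopes of $\max_{i\le n}|X_i|$, constants included, by proving a law of the iterated logarithm of Khinchin's type and one of Chung's type. A single pair of formulas covers the diffusive, borderline and subdiffusive cases. The result holds on Galton--Watson trees, possibly with leaves, as soon as the associated multiplicative cascade is bounded in $L^p$ for some $p>1$. No ellipticity, non-lattice or regular variation assumption is made.
\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $(A_1,\dots,A_N)$ be a random vector of positive numbers, with random finite length $N\ge0$. Let $\T$ be the marked Galton--Watson tree, rooted at $e$, in which the children $x_1,x_2,\dots$ of each vertex $x$ carry marks $(A(x_1),A(x_2),\dots)$ forming an independent copy of this vector. We write $|x|$ for the generation of $x$, $\pa x$ for its parent, and $]\!]e,x]\!]$ for the path from $e$ (excluded) to $x$. For $x\ne e$, put
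$$
\omega(x,\pa x):=\frac1{1+\sum_iA(x_i)},\qquad \omega(x,x_i):=A(x_i)\,\omega(x,\pa x).
$$
At the root, $(\omega(e,e_i))_i$ is any probability vector with positive entries. Under $P_\omega$, $(X_n)$ is the Markov chain started at $e$ with transition probabilities $\omega$. The law of the environment is $\P$, the same law conditioned on $\T$ being infinite is $\P^*$, and $\p^*:=\int P_\omega\,\P^*(\mathrm d\omega)$. We study
$$
X_n^*:=\max_{0\le i\le n}|X_i| .
$$
Let $\psi(t):=\log\E\sum_iA_i^t$ and $\kappa:=\inf\{t>1:\psi(t)=0\}\in(1,\infty]$. Our only standing assumption is
\begin{equation}\label{H}
\psi(1)=0,\quad\hbox{and for some }p\in(1,2],\quad \psi(p)<0\ \hbox{ and }\ \E\Big[\Big(\sum_iA_i\Big)^p\Big]<\infty .
\end{equation}
It holds in the setting of the following result.

\bigskip
\noindent{\bf Theorem A (Hu and Shi \cite{hs})} {\it Suppose that $N$ is constant, that the $A_i$ are identically distributed, that the environment is uniformly elliptic, and that $\psi(1)=0>\psi'(1)$. Then almost surely $\log X_n^*/\log n\to1-1/\min\{\kappa,2\}$.}
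\bigskip

Later work has refined Theorem A in the sense of convergence in law. After Peres and Zeitouni \cite{pz} and Faraud \cite{faraud}, A\"\i d\'ekon and de Raph\'elis \cite{ar} proved convergence to reflected Brownian motion for $\kappa>2$. For $\kappa\in(1,2]$ and a non-lattice environment, de Raph\'elis \cite{dr} proved convergence to a multiple, not computed explicitly, of a stable height process (Brownian if $\kappa=2$). Rousselin \cite{rou} found the order of magnitude of the conductance between the root and generation $n$. For the local time at the root, Hu \cite{hu} obtained a law of the iterated logarithm up to a multiplicative constant, and Kagan \cite{kagan} obtained limit laws. We know of no earlier almost sure result for $X_n^*$ in random environment, under (\ref{H}), that is finer than its exponent.

To state the theorem, let $U(x):=\prod_{y\in]\!]e,x]\!]}A(y)$. Under (\ref{H}), the martingale $M_n:=\sum_{|x|=n}U(x)$ converges almost surely and in $L^p$ to a limit $M$, which is positive exactly when $\T$ is infinite (see Liu \cite{liu}). Let $\widehat A,\widehat A_1,\widehat A_2,\dots$ be i.i.d., independent of $\T$, with $\E F(\widehat A)=\E\sum_iA_iF(A_i)$ for all $F\ge0$. Since $\E\widehat A^{\,p-1}<1$, the series
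$$
R:=\sum_{k\ge1}\widehat A_1\cdots\widehat A_k
$$
converges almost surely. Define
\begin{equation}\label{Psi}
\Psi(u):=\E\Big[\frac{(uM)^2}{(1+RuM)\,(1+(1+R)uM)}\Big],\qquad u\ge0,
\end{equation}
and, with $\ell_n:=\log\log n$,
\begin{equation}\label{IJ}
I_n:=\int_0^1\frac{\mathrm du}{\Psi(u)+2\ell_n/n},\qquad
J_n:=\inf_{0<u\le1}\Big\{\frac{nu}2+\frac{u\,\ell_n}{\Psi(u)}\Big\}.
\end{equation}

\begin{theorem}\label{t:main}
Under $(\ref{H})$, we have $\p^*$-almost surely
$$
\liminf_{n\to\infty}\frac{X_n^*}{I_n}=1,\qquad\qquad
\limsup_{n\to\infty}\frac{X_n^*}{I_n+J_n}=1 .
$$
\end{theorem}

The normalizations become explicit in the classical cases. When $\kappa\le2$, the usual moment assumption is
\begin{equation}\label{Hk}
\psi(\kappa)=0,\qquad \E\Big[\Big(\sum_iA_i\Big)^\kappa\Big]+\E\sum_iA_i^\kappa\log^+A_i<\infty .
\end{equation}
By Theorem 2.2 of Liu \cite{liu}, it implies $\P(M>x)\asymp x^{-\kappa}$ as $x\to\infty$. If moreover the $\log A_i$ are non-lattice, then $x^\kappa\P(M>x)$ converges.

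\begin{corollary}\label{c:main}
Assume $(\ref{H})$. The following statements hold $\p^*$-almost surely.

{\rm(i)} If $\psi(2)<0$ and $\E[(\sum_iA_i)^2]<\infty$, then, with $K:=\E[\sum_{i\ne j}A_iA_j]/(1-\E\sum_iA_i^2)$,
$$
\limsup_{n\to\infty}\frac{X_n^*}{\sqrt{n\ell_n}}=\sqrt{\frac2K},\qquad
\liminf_{n\to\infty}\frac{X_n^*}{\sqrt{n/\ell_n}}=\frac\pi{\sqrt{8K}} .
$$

{\rm(ii)} If $(\ref{Hk})$ holds with $\kappa=2$, then, with $K:=\E[\sum_{i\ne j}A_iA_j]/(2\,\E\sum_iA_i^2\log A_i)$,
$$
\limsup_{n\to\infty}\frac{X_n^*}{\sqrt{n\ell_n/\log n}}=\sqrt{\frac2K},\qquad
\liminf_{n\to\infty}\frac{X_n^*}{\sqrt{n/(\ell_n\log n)}}=\frac\pi{\sqrt{8K}} .
$$

{\rm(iii)} Suppose that $\P(M>x)\sim C_Mx^{-\alpha}$ for some $\alpha\in(1,2)$ and $C_M>0$. (In the non-lattice case of $(\ref{Hk})$ with $\kappa<2$, this holds with $\alpha=\kappa$.) Put $\nu:=1-1/\alpha$ and
$$
K:=\frac{\pi\alpha\,C_M}{\sin(\pi(\alpha-1))}\,\E\big[(1+R)^{\alpha-1}-R^{\alpha-1}\big].
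$$
Then
$$
\limsup_{n\to\infty}\frac{X_n^*}{n^\nu\ell_n^{1/\alpha}}=\frac{\alpha}{(2\alpha-2)^\nu K^{1/\alpha}},\qquad
\liminf_{n\to\infty}\frac{X_n^*}{(n/\ell_n)^\nu}=\frac{\pi}{2^\nu\alpha\sin(\pi/\alpha)\,K^{1/\alpha}} .
$$

{\rm(iv)} If only $\P(M>x)\asymp x^{-\alpha}$, as in the lattice case, the upper and lower limits in {\rm(iii)} are positive and finite.
\end{corollary}

\noindent{\bf Remark.} (i) Corollary \ref{c:main} covers every environment allowed in Theorem A. In the lattice case, the exact normalizations are those of Theorem \ref{t:main}.

(ii) As $I_n+J_n$ is eventually non-decreasing, the upper limit in Theorem \ref{t:main} is unchanged if $X_n^*$ is replaced by $|X_n|$.

(iii) Some authors attach a reflecting parent to the root. By null recurrence this changes the time by a factor $1+o(1)$, so the results are the same.

(iv) Proposition \ref{p:rec}(i) gives an equivalent for the mean conductance $b_n$ between such a parent and generation $n$. In cases (ii) and (iii) above, it reads $b_n\sim1/(2Kn\log n)$ and $b_n\sim((\alpha-1)Kn)^{-1/(\alpha-1)}$ respectively. Such equivalents were asked for in Remark 2 of \cite{rou}.

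(v) We do not obtain integral tests for the upper and lower classes.

\medskip
The proof starts, as in \cite{hs}, from a concave recursion on the tree, whose normalized solution is close to $M$; see also \cite{hu,rou}. Two further ingredients give the constants. The first is to perturb the recursion by a small bias depending on the generation, instead of a killing rate. This yields an exact, deterministic formula for exponential moments, of either sign, of an additive functional of the walk (Proposition \ref{p:exact}). A corrector of the kind used in \cite{pz} shows that this functional is almost proportional to time. The second is to follow a suitable nonlinear average of the solution rather than its mean; this is where $R$ and $\Psi$ come from. Small biases were used for another purpose by Ben Arous, Hu, Olla and Zeitouni \cite{bhoz}. The second device is in the spirit of Goldie's implicit renewal theory \cite{goldie}, and normalizing by means of a Laplace exponent goes back to Fristedt and Pruitt \cite{fp}.

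Section \ref{s:cor} derives Corollary \ref{c:main} from Theorem \ref{t:main}, and Section \ref{s:prelim} contains preliminary inequalities. In Section \ref{s:main} we prove Theorem \ref{t:main}, taking for granted Proposition \ref{p:rec} on the recursion, which is established in Section \ref{s:rec}.

The letters $c,C$ denote positive finite constants that may change from line to line. We write $C(\omega)$ for a constant depending on the environment, and $\|\cdot\|_a$ for the norm of $L^a(\P)$.

\section{Proof of Corollary \ref{c:main}}\label{s:cor}

For $x\ge0$, let
\begin{equation}\label{f}
f_0(x):=\E\frac x{1+Rx},\qquad f(x):=\E\frac x{1+(1+R)x},\qquad g:=f_0-f .
\end{equation}
Then $\Psi(u)=\E g(uM)$. The function $g(x)=\E[x^2/((1+Rx)(1+x+Rx))]$ is increasing and at most $\min\{x,x^2\}$, and $g(x)/x^2$ increases to $1$ as $x\downarrow0$. Consequently
\begin{equation}\label{Psi-reg}
\Psi\hbox{ increases},\quad \Psi(u)/u^2\hbox{ decreases},\quad cu^2\le\Psi(u)\le Cu^p\quad(0<u\le1).
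\end{equation}

Suppose that $\Psi(u)\sim Ku^\alpha$ as $u\to0$, with $\alpha\in(1,2]$, and let $\nu=1-1/\alpha$. Computing the integral and the infimum in (\ref{IJ}) gives
\begin{equation}\label{power}
I_n\sim\frac{\pi K^{-1/\alpha}}{\alpha\sin(\pi/\alpha)}\Big(\frac n{2\ell_n}\Big)^\nu,\qquad
J_n\sim\frac{\alpha K^{-1/\alpha}}{(\alpha-1)^\nu}\Big(\frac n2\Big)^\nu\ell_n^{1/\alpha}.
\end{equation}
In particular $I_n=o(J_n)$. It remains to estimate $\Psi$ in each case.

In case (i), $\Psi(u)\sim\E(M^2)u^2$, and squaring $M=\sum_iA_iM(e_i)$ gives $\E(M^2)=K$. Here $M(x)$ is the analogue of $M$ for the subtree rooted at $x$.

In case (iii), dominated convergence gives
$$
\Psi(u)=\int_0^\infty g'(x)\,\P(M>x/u)\d x\sim\alpha C_Mu^\alpha\int_0^\infty g(x)x^{-\alpha-1}\d x=Ku^\alpha .
$$
The last equality uses $g(x)=\E[\frac{(1+R)x^2}{1+(1+R)x}-\frac{Rx^2}{1+Rx}]$ and $\int_0^\infty\frac{tx^{1-\alpha}}{1+tx}\d x=\frac{\pi t^{\alpha-1}}{\sin(\pi(\alpha-1))}$. In case (iv), the same computation gives $\Psi(u)\asymp u^\alpha$.

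In case (ii), for $1<s<2$,
$$
(1-\ee^{\psi(s)})\,\E(M^s)=\E\Big[M^s-\sum_i(A_iM(e_i))^s\Big].
$$
The integrand lies between $0$ and $1+\sum_{i\ne j}A_iA_jM(e_i)M(e_j)$, as one sees by separating $M\le1$ from $M>1$. Hence $\E(M^{2-\eps})\sim2K/\eps$ as $\eps\downarrow0$. Karamata's Tauberian theorem yields $\E[M^2;M\le t]\sim2K\log t$. Since $\E[g(uM);uM>\eps]=O(u^2/\eps)$ by the tail bound on $M$, we get $\Psi(u)\sim2Ku^2\log(1/u)$. Only the values $u=n^{-1/2+o(1)}$ matter in (\ref{IJ}). So (\ref{power}) holds with $\alpha=2$ and with $K\log n$ in place of $K$.\qed

\section{Some preliminary inequalities}\label{s:prelim}

If $Y$ is a function of the marked tree, $Y(x)$ denotes its value on the subtree rooted at $x$. We set $\LL Y:=\sum_iA(e_i)Y(e_i)$. The operator $\LL$ preserves expectations and is a contraction of $L^1$, and $\LL M=M$. Let $r:=\ee^{\psi(p)}<1$.

\begin{fact}\label{f:ineq}
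Let $Y\in L^p$.

{\rm(i)} If $Y\ge0$, then $\|\LL Y\|_p^p\le r\|Y\|_p^p+C(\E Y)^p$.

{\rm(ii)} If $\E Y=0$, then $\|\LL^mY\|_p^p\le2r^m\|Y\|_p^p$ for all $m\ge0$.

{\rm(iii)} If $Y\ge0$ and $\E Y>0$, then $\|\frac Y{1+Y}\|_p/\E\frac Y{1+Y}\le\|Y\|_p/\E Y$.
\end{fact}

Part (i) follows by conditioning on the first generation and using the inequality $\E(\sum\xi_i)^p\le\sum\E\xi_i^p+(\sum\E\xi_i)^p$ for independent $\xi_i\ge0$. Part (ii) is the von Bahr--Esseen inequality \cite{vbe}, applied conditionally on the first $m$ generations. Part (iii) is Lemma 3.1(i) of \cite{hs}.

If $Y_0,\dots,Y_m$ have mean one, then (ii) and telescoping give
\begin{equation}\label{stab}
\|Y_m-M\|_1\le2r^{m/p}\|Y_0-M\|_p+\sum_{i<m}\|Y_{i+1}-\LL Y_i\|_1 .
\end{equation}

Since $R$ has the law of $\widehat A(1+R)$, the functions in (\ref{f}) satisfy
\begin{equation}\label{ff}
f_0\Big(\frac x{1+x}\Big)=f(x),\qquad \E\sum_if(A_ix)=f_0(x).
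\end{equation}
For integrable $Y\ge0$, let $\Delta(Y):=\E f_0(Y)-\E f(\LL Y)$. Thus $\Delta(uM)=\Psi(u)$. The next lemma shows that $\Delta$ is insensitive to the upper tail of its argument.

\begin{lemma}\label{l:Delta}
For every $\eta>0$ there is $\delta>0$ with the following property. If $Y\ge0$ satisfies $\|Y-M\|_1\le\delta$ and $\P(Y>0)\le\P(M>0)+\delta$, then $|\Delta(uY)/\Psi(u)-1|\le\eta$ for all $u>0$.
\end{lemma}

\pf{Proof} We have $f(x)=\int_0^\infty(1-\ee^{-tx})\,m(t)\d t$ with $m(t):=\E[(1+R)^{-2}\ee^{-t/(1+R)}]$. Let $y_Y(t):=1-\E\ee^{-tY}$. By (\ref{ff}),
$$
\Delta(uY)=\E\Big[\sum_if(uA_iY(e_i))-f(u\LL Y)\Big]=\int_0^\infty\E\,Q\big(y_Y(tuA_1),\dots,y_Y(tuA_N)\big)\,m(t)\d t,
$$
where, for $y\in[0,1]^N$,
$$
Q(y):=\sum_iy_i-1+\prod_i(1-y_i)=\sum_iy_i\Big(1-\prod_{j<i}(1-y_j)\Big).
$$
The function $Q$ is non-decreasing in each variable. Also $Q(sy)\ge s^2Q(y)$ for $s\in[0,1]$, because $1-\prod_j(1-sy_j)$ is concave in $s$. It therefore suffices to show that $y_Y/y_M\to1$ uniformly on $(0,\infty)$ as $\delta\to0$.

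Fix $T>0$. For $t\le T$, concavity of $y_M$ gives $|y_Y(t)-y_M(t)|\le t\delta\le\delta T\,y_M(t)/y_M(T)$. For $t\ge T$, both $y_Y(t)$ and $y_M(t)$ lie between $y_M(T)-T\delta$ and $\P(M>0)+\delta$. Since $y_M(T)\to\P(M>0)$ as $T\to\infty$, the claim follows.\qed

We next replace $\Psi$ by an equivalent convex function. Let $S:={\bf1}_{\{M>0\}}/\P(M>0)$ and $\theta>0$. Iterate the map $\xi\mapsto(\theta S+\LL\xi)/(1+\theta S+\LL\xi)$, starting from $0$. The iterates increase to a limit $\xi_\theta$, with
\begin{equation}\label{xi}
\xi_\theta=\frac{B_\theta}{1+B_\theta},\qquad B_\theta:=\theta S+\LL\xi_\theta,\qquad\{\xi_\theta>0\}=\{M>0\}.
\end{equation}
Put $\Phi(\theta):=\E B_\theta=\theta+\E\xi_\theta$. Bernstein functions are stable under sums, composition, limits and averaging, so $\Phi$ is a Bernstein function. In particular it is smooth and concave, and
\begin{equation}\label{bern}
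0\le\theta\Phi'(\theta)\le\Phi(\theta),\qquad\theta^2|\Phi''(\theta)|\le2\Phi(\theta).
\end{equation}

\begin{lemma}\label{l:Phi}
For $\theta\le1$, we have $\Phi(\theta)\le2\sqrt\theta$ and $\|\xi_\theta/\Phi(\theta)-M\|_1\le C\theta^c$. The convex function $\Psi_*:=\Phi^{-1}$ satisfies $\Psi_*(u)\sim\Psi(u)$ as $u\to0$.
\end{lemma}

\pf{Proof} Write $\xi,B,\Phi$ for $\xi_\theta,B_\theta,\Phi(\theta)$. We have $\theta=\E(B-\xi)=\E\frac{B^2}{1+B}$. By Jensen's inequality $\Phi^2/(1+\Phi)\le\theta$, which gives the first bound.

Since $\xi\le\min\{1,B\}$, Fact \ref{f:ineq}(i) shows that $B\in L^p$ and $\|B\|_p\le C\Phi+r^{1/p}\|B\|_p$. Thus $\|B\|_p\le C\Phi$, and $\theta\le\E B^p\le C\Phi^p$. Moreover $\|B-\xi\|_1=\theta$ and $\|B-\LL B\|_1\le2\theta$. Apply (\ref{stab}) with all the $Y_i$ equal to $B/\Phi$ and $m=\lceil\Phi^{-(p-1)/2}\rceil$. This gives the second bound.

Finally, by (\ref{ff}), $\Delta(\xi)=\E[f(B)-f(B-\theta S)]$. This is equivalent to $\theta$ as $\theta\to0$, because $f'$ is bounded and continuous with $f'(0)=1$. On the other hand $\Delta(\xi)\sim\Psi(\Phi)$ by Lemma \ref{l:Delta}.\qed

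Let $d(\theta):=\Phi(\theta)/\theta$, a non-increasing function. By (\ref{Psi-reg}) and Lemma \ref{l:Phi},
\begin{equation}\label{d}
c\,\theta^{-(1-1/p)}\le d(\theta)\le2\theta^{-1/2}\quad(\theta\le1),\qquad
\frac{\Phi(\theta)}{\Phi(\theta')}\le(1+o(1))\sqrt{\frac\theta{\theta'}}\quad(\theta\le\theta'\to0).
\end{equation}
Let $I(\theta):=\int_0^1\mathrm dv/(\theta+\Psi_*(v))$. By convexity,
\begin{equation}\label{conv}
\Psi_*(s\Phi(\theta))\le s\theta\quad(s\le1),\qquad\Psi_*(s\Phi(\theta))\ge s\theta\quad(s\ge1).
\end{equation}
Splitting the integrals at $\Phi(\theta)$, we obtain for small $\theta$
\begin{equation}\label{I}
\tfrac12d(\theta)\le I(\theta)\le C\,d(\theta)\log\tfrac1\theta,\qquad0\le-\theta I'(\theta)\le2d(\theta).
\end{equation}
Also, $I(\theta)$ decreases and $\theta I(\theta)$ increases.

Replacing $\Psi$ by $\Psi_*$ in (\ref{IJ}) changes $I_n$ and $J_n$ by factors $1+o(1)$. Indeed $I_n\to\infty$, and the values $u\ge n^{-1/4}$ play no role in the infimum. From now on we therefore set $\theta_n:=2\ell_n/n$, $d_n:=d(\theta_n)$, and redefine
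\begin{equation}\label{IJ2}
I_n:=I(\theta_n),\qquad J_n:=\ell_n\inf_{t>0}\,(1+t)\,d(t\theta_n).
\end{equation}
Since $d$ decreases and $\Phi$ increases, $\ell_nd_n\le J_n\le2\ell_nd_n$. For large $n$, the sequences $I_n$ and $J_n$ are non-decreasing, while $I_n/n$ and $J_n/n$ are non-increasing.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{A recursion and an exact formula}

Let $\theta\in[-1,1]$. Starting from $\beta_0:=1$, define
\begin{equation}\label{rec}
b_j:=\E\beta_j,\qquad\gamma_j:=\Big(1+\frac\theta{b_j}\Big)^+,\qquad
\beta_{j+1}:=\frac{\gamma_j\,\LL\beta_j}{1+\gamma_j\,\LL\beta_j},\qquad Y_j:=\frac{\beta_j}{b_j}.
\end{equation}
Let $j_*:=\inf\{j:\gamma_j=0\}$, which is infinite if $\theta\ge0$. For $j>j_*$ we set $\beta_j:=0$, $\gamma_j:=0$ and $Y_j:=M$. Put $\Gamma_h:=\prod_{j<h}\gamma_j$. All these quantities depend on $\theta$.

\begin{proposition}\label{p:rec}
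For all $j\ge0$ and $\theta\in[-1,1]$,
\begin{equation}\label{YM}
\|Y_j-M\|_1\le C\Big(\frac1{j+1}+\sqrt{|\theta|}\Big)^c .
\end{equation}

{\rm(i)} If $\theta=0$, then $\int_{b_j}^1\mathrm dv/\Psi_*(v)\sim j$ as $j\to\infty$.

{\rm(ii)} As $\theta\uparrow0$, $j_*\sim I(|\theta|)$. For each $\eps>0$ there is $c_\eps>0$ such that $\Gamma_h\ge c_\eps$ whenever $\theta<0$ is close enough to $0$ and $h\le(1-\eps)I(|\theta|)$.

{\rm(iii)} If $\theta\downarrow0$, $h\ge I(\theta)$ and $h/d(\theta)\to\infty$, then $d(\theta)\log\Gamma_h=h-I(\theta)+o(h)$.
\end{proposition}

The proof is given in Section \ref{s:rec}. In the rest of this section, $\T$ is infinite. We write $\PP$ for the transition operator of the walk, $\sigma$ for the first return time to $e$, and $\tau_h:=\inf\{m:|X_m|=h\}$, which is almost surely finite.

We shall use the following identity. Let $\phi(x):=\prod_{y\in]\!]e,x]\!]}(1-\xi(y))$, where $\xi$ takes values in $[0,1]$. If, at a vertex $x\ne e$, we have $\xi(x)/(1-\xi(x))=\lambda(x)+\sum_iA(x_i)\xi(x_i)$, then substitution gives
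\begin{equation}\label{phi}
\PP\phi(x)=\big(1+\omega(x,\pa x)\lambda(x)\big)\phi(x);\qquad\hbox{moreover}\quad\PP\phi(e)=1-\sum_i\omega(e,e_i)\xi(e_i).
\end{equation}
Take $\theta=0$ and $\xi(x)=\beta_{h-|x|}(x)$. Then $\phi$ is harmonic strictly between generations $0$ and $h$, and vanishes on generation $h$. Hence
\begin{equation}\label{q}
q_h:=P_\omega(\tau_h<\sigma)=\sum_i\omega(e,e_i)\beta_{h-1}(e_i)\qquad(\theta=0).
\end{equation}
Since $b_j\to0$ when $\theta=0$, the walk is recurrent.

Now fix $h\ge2$ and $\theta\in[-1,1]$. For $|x|<h$ and $j=h-1-|x|$, put
\begin{equation}\label{a}
a(x):=(\gamma_j-1)\sum_i\omega(x,x_i)\beta_j(x_i)>-1,\qquad
Z_m:=\prod_{k<m}\frac1{1+a(X_k)}\quad(m\le\tau_h).
\end{equation}
The process $Z$ is non-increasing if $\theta\ge0$, and non-decreasing if $\theta\le0$.

\begin{proposition}\label{p:exact}
{\rm(i)} If $h\le j_*$, then $E_\omega(Z_{\tau_h})\le1/\Gamma_h$, with equality if $\theta\ge0$.

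{\rm(ii)} If $h\ge j_*+2$, then $P_\omega(Z_{\tau_h}>z)\ge1/z$ for all $z\ge1$.
\end{proposition}

\pf{Proof} (i) Define $F(e):=1/\Gamma_h$ and, for $1\le|x|\le h$,
$$
F(x):=(1-\beta_{h-|x|}(x))\,F(\pa x)+\beta_{h-|x|}(x)/\Gamma_{h-|x|}.
$$
Then $F>0$, and $F=1$ on generation $h$. Let $|x|=h-1-j$ with $j\ge0$. We have $F(x_i)-F(x)=\beta_j(x_i)(\Gamma_j^{-1}-F(x))$. If $x\ne e$, then
$$
F(\pa x)-F(x)=\frac{\beta_{j+1}(x)}{1-\beta_{j+1}(x)}\big(F(x)-\Gamma_{j+1}^{-1}\big)=(\LL\beta_j)(x)\,\big(\gamma_jF(x)-\Gamma_j^{-1}\big).
$$
Averaging over the neighbours of $x$ gives $\PP F(x)=(1+a(x))F(x)$. The same holds at $e$, because $\Gamma_{h-1}^{-1}=\gamma_{h-1}F(e)$. So $Z_mF(X_m)$, stopped at $\tau_h$, is a positive martingale, bounded if $\theta\ge0$. The claim follows by optional stopping.

(ii) Take $\xi(x)=\beta_{h-|x|}(x)$ in (\ref{phi}), so that $\lambda(x)=(\gamma_j-1)(\LL\beta_j)(x)$. Since $\beta_{h-1}=0$, we have $\PP\phi=(1+a)\phi$ at all $x$ with $|x|<h$, the root included. Moreover $0\le\phi\le1=\phi(e)$, and $\phi=0$ on generation $h$. As $Z$ is predictable, $\zeta:=\inf\{m<\tau_h:Z_{m+1}>z\}$ is a stopping time. The martingale $Z_m\phi(X_m)$, stopped at $\zeta\wedge\tau_h$, is bounded by $z$. Thus $1\le zP_\omega(\zeta<\tau_h)\le zP_\omega(Z_{\tau_h}>z)$.\qed

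\subsection{Comparison with time}

Let $\NN=\{n_k\}$ be a deterministic sequence of integers with $\liminf n_{k+1}/n_k>1$. The word \emph{eventually} will mean: for $\P^*$-almost every $\omega$ and all large $n\in\NN$. By Markov's inequality and the Borel--Cantelli lemma, non-negative functions $V_n$ of the environment satisfy $V_n\le(\log n)^2\,\E V_n$ eventually.

The walk is reversible. The conductance of the edge $(\pa x,x)$ is $\CC(x):=U(x)\,\omega(e,e_i)/A(e_i)$, where $e_i\in\,]\!]e,x]\!]$, so that $\CC(x)\le C(\omega)U(x)$. The invariant measure is given by $\pi(e):=1$ and $\pi(x):=\CC(x)/\omega(x,\pa x)$. Let $G_m:=\sum_{k<m}P_\omega(X_k=e)$. By reversibility and the strong Markov property,
\begin{equation}\label{visits}
\sum_{k<m}P_\omega(X_k=x)\le\pi(x)\,G_m .
\end{equation}

\begin{lemma}\label{l:green}
Eventually, $G_m\le C(\omega)(1+m\theta_n)/\Phi(\theta_n)$ for all $m\ge1$.
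\end{lemma}

\pf{Proof} Take $\xi=\xi_{\theta_n}$ in (\ref{phi}). By (\ref{xi}), $\PP\phi-\phi\le C\theta_n$ away from the root. Therefore
$$
-1\le E_\omega\phi(X_m)-1\le Cm\theta_n-G_m\sum_i\omega(e,e_i)\xi_{\theta_n}(e_i).
$$
By Lemma \ref{l:Phi} and the Borel--Cantelli lemma, $\xi_{\theta_n}(e_i)/\Phi(\theta_n)\to M(e_i)$ almost surely along $\NN$. At least one $M(e_i)$ is positive.\qed

\begin{proposition}\label{p:clock}
Let $\theta=\theta(n)$ and $h=h(n)$ be deterministic, with $|\theta|\asymp\theta_n$ and $c\,d_n\le h\le Cd_n\log n$. Put $\bar n:=\lfloor n\log n\rfloor$. Eventually, there is an event $\mathcal G_n$ with $P_\omega(\mathcal G_n)\ge1-n^{-c}$ on which, for all $m\le\tau_h\wedge\bar n$,
$$
|\log Z_m|\le\tfrac12|\theta|m+1,\qquad\hbox{and, if $h\le j_*$,}\qquad|\log Z_m+\tfrac12\theta m|\le1 .
$$
\end{proposition}

\pf{Proof} Write $T:=\tau_h\wedge\bar n$ and $G:=G_{\bar n}$. By (\ref{d}) and Lemma \ref{l:green}, eventually
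\begin{equation}\label{hG}
n^c\le h\le Cn^{1/2}\log n,\qquad hG\le C(\omega)\,n(\log n)^2 .
\end{equation}
For $|x|<h$, let
$$
w(x):=\sum_i\omega(x,x_i)Y_{h-1-|x|}(x_i),\qquad w_*(x):=\sum_i\omega(x,x_i)M(x_i).
$$
Then $|a|\le|\theta|w$, and $a=\theta w$ if $h\le j_*$. We show that $w$ has time average close to $\frac12$.

By (\ref{visits}),
\begin{equation}\label{w1}
E_\omega\sum_{k<T}|w-w_*|(X_k)\le C(\omega)\,G\sum_{1\le|x|\le h}U(x)\,|Y_{h-|x|}(x)-M(x)| .
\end{equation}
By (\ref{YM}), the last sum has $\P$-expectation at most $Chn^{-c}$. So (\ref{w1}) is eventually at most $n^{1-c}$, for a smaller $c$.

By Fact \ref{f:ineq}(ii), the series $\chi:=\sum_{k\ge0}\LL^k[\frac12(1+\LL1)-M]$ converges in $L^p$, and $\LL\chi-\chi=M-\frac12(1+\LL1)$. Let $H(x):=\sum_{y\in]\!]e,x]\!]}\chi(y)$. For $x\ne e$,
$$
\PP H(x)-H(x)=\omega(x,\pa x)\,(\LL\chi-\chi)(x)=w_*(x)-\tfrac12 .
$$
Let $\mathcal M_m:=H(X_m)-\sum_{k<m}(\PP H-H)(X_k)$, a martingale. Then
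$$
\Big|\sum_{k<m}\big(w_*(X_k)-\tfrac12\big)\Big|\le|H(X_m)|+|\mathcal M_m|+C(\omega)\,\#\{k<m:X_k=e\}.
$$
Put $V:=\sum_{k<T}|H(X_{k+1})-H(X_k)|^p$. For $m\le T$, every edge of the path from $e$ to $X_m$ has been crossed by time $T$. H\"older's inequality thus gives $|H(X_m)|\le h^{1-1/p}V^{1/p}$. Since $p\le2$, Burkholder's inequality gives $E_\omega\max_{m\le T}|\mathcal M_m|^p\le CE_\omega V$. By (\ref{visits}) and (\ref{hG}), eventually
$$
E_\omega V\le C(\omega)\,G\sum_{1\le|x|\le h}U(x)|\chi(x)|^p\le C(\omega)\,Gh(\log n)^2\le C(\omega)\,n(\log n)^4 .
$$
Collecting these bounds and using (\ref{hG}) again, we find $c>0$ such that eventually
$$
E_\omega\max_{m\le T}\Big|\sum_{k<m}w(X_k)-\frac m2\Big|\le n^{1-2c}.
$$
Let $\mathcal G_n$ be the event that this maximum is at most $n^{1-c}$. On $\mathcal G_n$ we have $w(X_k)\le3n^{1-c}$ for $k<T$, whence $\sum_{k<T}a(X_k)^2\le3\theta^2n^{1-c}\bar n=o(1)$. Therefore $\log Z_m=-\sum_{k<m}a(X_k)+o(1)$, uniformly in $m\le T$. Since $|\theta|n^{1-c}\to0$, the proposition follows.\qed

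\subsection{Tail estimates}

\begin{proposition}\label{p:tails}
Let $0<\eps<\frac14$. The following bounds hold eventually.

{\rm(a)} If $h=\lfloor(1-3\eps)I_n\rfloor$, then $P_\omega(\tau_h>n)\le(\log n)^{-1-\eps/2}$.

{\rm(b)} If $h=\lceil(1+3\eps)I_n\rceil$, then $P_\omega(\tau_h>n)\ge(\log n)^{-1+\eps/2}$.

{\rm(c)} If $h=\lceil(1+\eps)^2(I_n+J_n)\rceil$, then $P_\omega(\tau_h\le n)\le(\log n)^{-1-\eps/2}$.

{\rm(d)} If $I_n=O(J_n)$ and $h=\lceil I_n+(1-\eps)J_n\rceil$, then $P_\omega(\tau_h\le n)\ge(\log n)^{-1+\eps^2/3}$.
\end{proposition}

\pf{Proof} By (\ref{I}) and (\ref{IJ2}), Proposition \ref{p:clock} applies to each pair $(\theta,h)$ below. We write $\ell$ for $\ell_n$.

(a) Take $\theta=-(1+\eps)\theta_n$. Then $I(|\theta|)\ge I_n/(1+\eps)$, so $h\le(1-\eps)I(|\theta|)$. By Proposition \ref{p:rec}(ii), $h\le j_*$ and $\Gamma_h\ge c_\eps$ for large $n$. On $\mathcal G_n\cap\{\tau_h>n\}$ we have $Z_{\tau_h}\ge Z_n\ge\ee^{(1+\eps)\ell-1}$. Now apply Proposition \ref{p:exact}(i) and Markov's inequality.

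(b) Take $\theta=-(1-\eps)\theta_n$. Then $I(|\theta|)\le I_n/(1-\eps)$, so $h\ge j_*+2$ for large $n$. On $\mathcal G_n\cap\{\tau_h\le n\}$ we have $Z_{\tau_h}\le z:=\ee^{(1-\eps)\ell+1}$. Proposition \ref{p:exact}(ii) gives $P_\omega(\tau_h>n)\ge1/z-n^{-c}$.

For (c) and (d), let $t_n$ minimize $(1+t)d(t\theta_n)$ over $t\ge\eps$. This function equals $2d_n$ at $t=1$. For $t\ge9$ it exceeds $\Phi(9\theta_n)/\theta_n\ge(3-o(1))d_n$, by (\ref{d}). So $t_n$ exists and lies in $[\eps,9]$ for large $n$. Since $d$ is non-increasing,
$$
J_n\le J_n':=\ell\,(1+t_n)\,d(t_n\theta_n)\le(1+\eps)J_n .
$$
By (\ref{I}), $I(\theta)=I_n+O(d_n)=I_n+o(J_n)$ whenever $\theta\asymp\theta_n$.

(c) Take $\theta=t_n\theta_n$. As $h\ge(1+\eps)(I_n+J_n')$, Proposition \ref{p:rec}(iii) gives, for large $n$,
$$
\log\Gamma_h\ge(1+\tfrac23\eps)J_n'/d(\theta)=(1+\tfrac23\eps)(1+t_n)\ell .
$$
On $\mathcal G_n\cap\{\tau_h\le n\}$ we have $Z_{\tau_h}\ge\ee^{-t_n\ell-1}$. Hence $P_\omega(\tau_h\le n)\le\ee^{t_n\ell+1}/\Gamma_h+n^{-c}$, which gives (c).

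(d) We may increase $h$ to $\lceil I_n+(1-\eps)J_n'\rceil$. Let $W:=t_n\tau_h/n$. Fix a rational $s\in[\frac12,2]$ and take $\theta=st_n\theta_n$, so that $\theta\tau_h/2=s\ell W$. Since $h=O(J_n)$, Proposition \ref{p:rec}(iii) gives $\log\Gamma_h=\ell\Lambda_n(s)+o(\ell)$, where
$$
\Lambda_n(s):=(1-\eps)(1+t_n)\,\frac{d(t_n\theta_n)}{d(st_n\theta_n)} .
$$
Compare $Z_{\tau_h}$ with $\ee^{-s\ell W}$. Both are at most $1$. On $\mathcal G_n\cap\{\tau_h\le\bar n\}$ their ratio lies in $[1/\ee,\ee]$. On $\mathcal G_n\cap\{\tau_h>\bar n\}$ both are at most $\ee^{1-\theta\bar n/2}\le1/n$. As $\Lambda_n(s)$ is bounded, Proposition \ref{p:exact}(i) yields, almost surely along $\NN$,
\begin{equation}\label{laplace}
\log E_\omega(\ee^{-s\ell W})=-\ell\Lambda_n(s)+o(\ell).
\end{equation}

We conclude by the usual tilting argument. By (\ref{bern}), $|\Lambda_n''|\le C$ on $[\frac12,2]$. Let $\mu_n:=\Lambda_n'(1)\ge0$. The minimality of $t_n$ gives $\mu_n\le(1-\eps)t_n$, with equality unless $t_n=\eps$. In both cases,
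$$
\Lambda_n(1)-\mu_n\le1-\eps^2 .
$$
Let $Q_n$ be the probability with density proportional to $\ee^{-\ell W}$ with respect to $P_\omega$, and let $\eta:=\eps^2/2$. For a small rational $\delta>0$, Markov's inequality and (\ref{laplace}) at $s=1$ and $s=1\pm\delta$ give
$$
Q_n(|W-\mu_n|>\eta)\le2\exp\{-\ell(\delta\eta-C\delta^2+o(1))\}\to0 .
$$
Therefore
$$
P_\omega(|W-\mu_n|\le\eta)\ge\exp\{-\ell(\Lambda_n(1)-\mu_n+\eta+o(1))\}\ge(\log n)^{-1+\eps^2/3}.
$$
On this event $W\le(1-\eps)t_n+\eta\le t_n$, that is, $\tau_h\le n$.\qed

\subsection{End of the proof}

Take $n_k=\lfloor(1+\eps)^k\rfloor$. The bounds in (a) and (c) are summable in $k$. We apply the Borel--Cantelli lemma, interpolate using the monotonicity properties stated after (\ref{IJ2}), and let $\eps\to0$. This gives
\begin{equation}\label{half}
\liminf_{n\to\infty}\frac{X_n^*}{I_n}\ge1,\qquad\limsup_{n\to\infty}\frac{X_n^*}{I_n+J_n}\le1,\qquad\p^*\hbox{-a.s.}
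\end{equation}

For the reverse inequalities, take $n_k=\lfloor\exp(k^{1+\delta})\rfloor$ with $\delta:=\eps^2/3$. The bounds in (b) and (d) then have divergent sums. Define
$$
\rho_1:=0,\qquad\rho_{k+1}:=\inf\{m\ge\rho_k+n_k:X_m=e\}.
$$
Under $P_\omega$, the paths $(X_{\rho_k+m})_{0\le m\le n_k}$ are independent, and the $k$-th one is distributed as $(X_m)_{0\le m\le n_k}$. Let $h_k:=\lceil(1+3\eps)I_{n_k}\rceil$. We claim that, $\p^*$-almost surely,
\begin{equation}\label{past}
\rho_k=o(n_k),\qquad X^*_{\rho_k}<h_k\quad\hbox{for all large }k.
\end{equation}

Write $n=n_k$ and $h=h_k$. By (\ref{conv}), $\int_{\Phi(\theta_n)/\eps}^1\mathrm dv/\Psi_*(v)\le(1+\eps)I_n$. So Proposition \ref{p:rec}(i) shows that, for $\theta=0$ and large $k$, $b_{h-1}\le\Phi(\theta_n)/\eps$. By (\ref{q}), eventually
$$
q_h\le C(\omega)\,\Phi(\theta_n)(\log n)^2 .
$$
Since $(M_j)$ converges, $\sum_{|x|<h}\pi(x)\le C(\omega)h$, and $h\le Cn\Phi(\theta_n)\log n$ by (\ref{I}). Hence, eventually,
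$$
E_\omega(\sigma\wedge n)\le\sum_{|x|<h}\pi(x)+nq_h\le C(\omega)\,n\,\Phi(\theta_n)(\log n)^2 .
$$
The expected number of excursions from $e$ started before time $\rho_k$ is $\sum_{i<k}G_{n_i}\le kG_{n_{k-1}}$. By Wald's identity and Lemma \ref{l:green}, eventually
$$
P_\omega(X^*_{\rho_k}\ge h_k)+\frac{E_\omega(\rho_k\wedge n_k)}{n_k}\le C(\omega)\,k\,(\log n_k)^3\,\frac{\Phi(\theta_{n_k})}{\Phi(\theta_{n_{k-1}})} .
$$
By (\ref{d}), the last ratio is at most $C\exp(-k^\delta/2)$. The right-hand side is thus summable, and (\ref{past}) follows.

By (b) and the second Borel--Cantelli lemma, infinitely many of the independent paths stay below generation $h_k$. With (\ref{past}), this gives $X^*_{n_k}<h_k$ infinitely often. Letting $\eps\to0$, we obtain $\liminf X_n^*/I_n\le1$.

It remains to show that $\limsup X_n^*/(I_n+J_n)\ge1$. If $\liminf J_n/I_n=0$, this follows from the first inequality in (\ref{half}). Otherwise $I_n=O(J_n)$, and (d) shows that infinitely often
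$$
X^*_{\rho_k+n_k}\ge(1-\eps)(I_{n_k}+J_{n_k}).
$$
Since $\rho_k=o(n_k)$ and $(I_n+J_n)/n$ is non-increasing, the upper limit is at least $1-\eps$. Theorem \ref{t:main} is proved.\qed

\section{Proof of Proposition \ref{p:rec}}\label{s:rec}

\subsection{Proof of (\ref{YM})}

Only $j\le j_*$ needs to be considered. For $j<j_*$, put $s_j:=b_j+\theta>0$, so that
\begin{equation}\label{rec2}
\beta_{j+1}=\frac{s_j\LL Y_j}{1+s_j\LL Y_j},\qquad b_{j+1}\le\frac{s_j}{1+s_j},
\end{equation}
the inequality being Jensen's. The function $s\mapsto s/(1+s)$ is increasing and subadditive. By induction, $b_j\le\delta_j:=\frac1{j+1}+\sqrt{|\theta|}$, and therefore $s_j\le2\delta_j$.

Parts (i) and (iii) of Fact \ref{f:ineq} give $\|Y_{j+1}\|_p^p\le\|\LL Y_j\|_p^p\le r\|Y_j\|_p^p+C$. So $Y_j$ and $\LL Y_j$ are bounded in $L^p$, uniformly in $j$ and $\theta$. Next,
$$
0\le\LL Y_j-\beta_{j+1}/s_j\le s_j^{p-1}(\LL Y_j)^p .
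$$
Both $\|\LL Y_j-\beta_{j+1}/s_j\|_1$ and $\|Y_{j+1}-\beta_{j+1}/s_j\|_1$ are equal to $1-b_{j+1}/s_j$. Thus $\|Y_{j+1}-\LL Y_j\|_1\le C\delta_j^{p-1}$. Applying (\ref{stab}) to $Y_{j-m},\dots,Y_j$ with $m=\lfloor\frac12\delta_j^{-(p-1)/2}\rfloor\le j/2$, we get $\|Y_j-M\|_1\le C\delta_j^{(p-1)/2}$.\qed

\subsection{A difference equation}

Instead of $b_j$, we follow $v_j:=\E f_0(\beta_j)\le b_j$. By (\ref{ff}) and (\ref{rec2}), for $j<j_*$,
\begin{equation}\label{diff}
v_{j+1}-v_j=\E\big[f((b_j+\theta)\LL Y_j)-f(b_j\LL Y_j)\big]-\Delta(b_jY_j).
\end{equation}
Let $j\to\infty$ and $\theta\to0$, with $j<j_*$. Then $b_j\to0$. By the uniform integrability of $Y_j$ and $\LL Y_j$, we have $v_j\sim b_j$, and the expectation in (\ref{diff}) is $(1+o(1))\theta$.

The event $\{Y_j>0\}$ is the event that $\T$ reaches generation $j$, whose probability tends to $\P(M>0)$. So Lemma \ref{l:Delta}, (\ref{YM}), (\ref{Psi-reg}) and Lemma \ref{l:Phi} give $\Delta(b_jY_j)\sim\Psi(b_j)\sim\Psi_*(v_j)$. Note also that $\Psi_*'(v)\le\Psi_*(2v)/v\to0$ as $v\to0$.

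Let $D(v):=|\theta|+\Psi_*(v)$. Fix a small $\eps>0$ and put $\eta:=\eps/10$. We have shown that there is $j_0$ such that, for all small $|\theta|$ and all $j_0\le j<j_*$,
\begin{equation}\label{ode}
|v_{j+1}-v_j-\theta+\Psi_*(v_j)|\le\eta D(v_j),\qquad v_j\le b_j\le(1+\eta)v_j,\qquad\Psi_*'(v_j)\le\eta .
\end{equation}
By continuity at $\theta=0$, for small $|\theta|$ we have $j_*>j_0$, and $v_0,\dots,v_{j_0}$ are bounded below by a positive constant depending only on $\eps$.

In what follows, the constants in $O(\cdot)$ are absolute, while those in $O_\eps(\cdot)$ may depend on $\eps$ and on the law of the environment. Suppose that $j_0\le j<j_*$ and that
$$
\theta\le0\qquad\hbox{or}\qquad0<\theta\le\eps\Psi_*(v_j).
$$
Then $v_j-v_{j+1}=(1+O(\eps))D(v_j)$ by (\ref{ode}). By convexity, $D(v_j)\ge D(v_{j+1})\ge D(v_j)-\eta(v_j-v_{j+1})$. Hence, for these $j$,
\begin{equation}\label{step}
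\int_{v_{j+1}}^{v_j}\frac{\mathrm dv}{D(v)}=1+O(\eps).
\end{equation}

\subsection{Proof of (i) and (ii)}

For $\theta=0$, summing (\ref{step}) gives $\int_{v_j}^1\mathrm dv/\Psi_*(v)\sim j$. Since $b_j\sim v_j$ and $\Psi_*(2v)=O_\eps(\Psi_*(v))$, the integral over $[v_j,b_j]$ is negligible compared with the integral over $[v_j,2v_j]$. This proves (i).

Let $\theta<0$, and write $u:=\Phi(|\theta|)$ and $I:=I(|\theta|)$. By (\ref{rec2}), $b_{j+1}\le b_j-|\theta|$ for $j<j_*$. So $j_*<\infty$, and $b_j\ge(j_*-j)|\theta|$ for $j\le j_*$. Also $v_{j_*}\le b_{j_*}\le|\theta|$, so that $\int_0^{v_{j_*}}\mathrm dv/D(v)\le1$. Summing (\ref{step}) over $j_0\le j<j_*$ gives $j_*=(1+O(\eps))I+O_\eps(1)$. As $\eps$ is arbitrary and $I\to\infty$, we have $j_*\sim I$.

Now let $j\le h\le(1-\eps)I$, with $|\theta|$ small. By (\ref{I}), $b_j\ge\eps I|\theta|/2\ge\eps u/4$. Hence $|\theta|/b_j\le\frac12$, and $v_j\ge\eps u/8$ if $j\ge j_0$. Using (\ref{step}) and (\ref{conv}), we obtain
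$$
-\log\Gamma_h\le2\sum_{j<h}\frac{|\theta|}{b_j}\le1+4\int_{\eps u/8}^1\frac{|\theta|\d v}{vD(v)}
\le1+4\int_{\eps u/8}^u\frac{\mathrm dv}v+4\int_u^\infty\frac{u\d v}{v^2}=5+4\log\frac8\eps .
$$
This proves (ii).\qed

\subsection{Proof of (iii)}

Let $\theta>0$ be small, and write $u:=\Phi(\theta)$, $d:=u/\theta$ and $I:=I(\theta)$. Recall that $d\to\infty$ as $\theta\to0$. By (\ref{ode}) and (\ref{conv}), for $j\ge j_0$:
\begin{itemize}
\item if $v_j\ge(1+\eps)u$, then $v_{j+1}\le v_j-\eps\theta/2$;
\item if $v_j\le(1-\eps)u$, then $v_{j+1}\ge v_j$;
\item in all cases, $(1-2\eta)v_j\le v_{j+1}\le v_j+2\theta$.
\end{itemize}
It follows that $v_j\ge(1-2\eps)u$ for all $j\ge j_0$, and that the sequence stays below $(1+2\eps)u$ once it is below this level.

Let $j_1$ and $j_2$ be the first indices $j\ge j_0$ at which $v_j\le u/\eps$ and $v_j\le(1+2\eps)u$, respectively. The first item gives $j_2-j_1=O_\eps(d)$. For $j_0\le j<j_1$ we have $\theta\le\eps\Psi_*(v_j)$, so (\ref{step}) applies. Since $\int_0^{u/\eps}\mathrm dv/D(v)\le d/\eps$, we get
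$$
j_1=(1+O(\eps))I+O_\eps(d).
$$
The quantity $d\log\gamma_j=d\log(1+\theta/b_j)$ lies in $[0,\eps]$ for $j<j_1$, lies in $[0,2]$ for $j_1\le j<j_2$, and equals $1+O(\eps)$ for $j\ge j_2$. Therefore, if $h\ge I$,
$$
d\log\Gamma_h=(h-j_1)^++O(\eps h)+O_\eps(d)=h-I+O(\eps h)+O_\eps(d).
$$
Since $d=o(h)$ and $\eps$ is arbitrary, this proves (iii).\qed

\end{document}
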